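\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Steady Flows with the Do-Nothing Condition]
{On Steady Incompressible Newtonian Flows with the Do-Nothing Outflow Condition and Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{do-nothing boundary condition, steady Navier-Stokes equations, large data, generic existence, non-uniqueness, a priori estimate}
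\subjclass[2020]{Primary: 35Q30; Secondary: 76D03, 76D05}

\begin{document}
\begin{abstract}
We prove that the steady Navier-Stokes equations with the unmodified do-nothing outflow condition are solvable for an open and dense set of data, with no restriction on their size. For a residual set of data there are infinitely many solutions, and their kinetic energies are unbounded. In particular, no a priori estimate holds, and uniqueness fails for arbitrarily small data. The results apply in two and three dimensions to Lipschitz domains whose outlets end arbitrarily short rectangular ducts with perfect slip walls, and to straight pipes with no-slip walls. A single outlet is allowed.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\Omega\subseteq\R^n$, $n\in\{2,3\}$, be a bounded Lipschitz domain with outer normal $\nu$. Up to a null set, its boundary consists of three disjoint relatively open parts: a part $\Gamma_D\neq\emptyset$ made of rigid walls and inlets, a possibly empty union $\Sigma$ of finitely many flat slip walls, and the union $\Gamma$ of finitely many outlets $\Gamma_i$. We study steady flows governed by
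\begin{equation}\tag{N}
\begin{aligned}
(u\cdot\nabla)u-\Delta u+\nabla p=f,\qquad \dv u&=0&&\text{in }\Omega,\\
u&=g&&\text{on }\Gamma_D,\\
u\cdot\nu=0,\qquad (I-\nu\otimes\nu)\,\partial_\nu u&=0&&\text{on }\Sigma,\\
\partial_\nu u-p\,\nu&=h&&\text{on }\Gamma.
\end{aligned}
\end{equation}
Density and viscosity have been scaled to one, so large Reynolds numbers correspond to large data. For $h=0$, or $h=-P_i\nu$ on $\Gamma_i$ with constants $P_i$, the last line is the \emph{do-nothing condition} \cite{Gresho,HRT}. It is a standard artificial boundary condition in finite element computations.

This condition does not control the kinetic energy that enters by backflow. Three questions therefore go back to the work of Heywood, Rannacher and Turek \cite{HRT}. Is (N) solvable for large data? Are the solutions bounded in terms of the data? Is the solution for small data unique among all weak solutions?

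We show that the first answer is yes for an open and dense set of data, and that the other two answers are no. In fact, generic data, whether large or small, admit infinitely many solutions. We treat two classes of domains. In the first, the shape of $\Omega$ and the number of outlets are arbitrary, but each outlet is preceded by a rectangular duct with slip walls, which may be as short as one likes. The second consists of straight pipes with arbitrary cross-section and no-slip walls. We do not decide whether \emph{every} datum admits a solution, or whether the rest state is unique for exactly vanishing data. General domains whose no-slip walls reach the outlet are not covered either.

The proof uses backflow instead of estimating it. Next to an outlet we place a thin layer of many fast jets, which enter the domain, turn round and leave again. To leading order this is a steady Euler flow. After three corrections it satisfies the Navier-Stokes equations and the do-nothing condition up to errors smaller than any power of the jet width. The rest of the fluid feels the layer only through a constant pressure. Since the layer is fast, tiny perturbations of it produce any prescribed effective traction on the outlet. Hence we may first solve the problem with a prescribed outflow velocity, where Leray's method applies, and then let the layer supply the traction which that solution requires. This gives a dense set of admissible data. Fredholm theory and Baire's theorem complete the argument.

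Section \ref{sec:bc} places the do-nothing condition among the energy preserving boundary conditions. Section \ref{sec:main} contains the main results and a discussion of the literature, and Section \ref{sec:red} reduces the results to the construction of approximate solutions. This construction is carried out in Sections \ref{sec:pipe}, \ref{sec:half} and \ref{sec:dom} for a straight pipe, a halfspace and a bounded domain. Two appendices provide the Euler flow and the solution with prescribed outflow.

\section{The Do-Nothing Condition and the Energy Balance}\label{sec:bc}
Bothe, K\"ohne and Pr\"uss \cite{BKP} call a boundary condition \emph{energy preserving} if it annihilates the boundary terms in the kinetic energy balance. They obtain such conditions from the tensors
\[
S=\nabla u+\nabla u^{\sf T}-pI,\qquad T=\nabla u-\nabla u^{\sf T}-pI .
\]
Their conditions at impermeable walls, among them no-slip and perfect slip, preserve energy for the Navier-Stokes system. Their energy preserving conditions at open boundaries, among them $S\nu=0$ and $T\nu=0$, do so only for the Stokes system. With $\nabla u$ the Jacobian matrix, the do-nothing condition is the mean $\frac12(S+T)\nu=0$, and it belongs to the second group. Indeed, a solution of (N) with $g=0$ and $h=0$ satisfies
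\begin{equation}\label{eq:energy}
\int_\Omega|\nabla u|^2+\frac12\int_\Gamma|u|^2\,(u\cdot\nu)=\int_\Omega f\cdot u .
\end{equation}
The cubic term has no sign. For short times, which is the setting of \cite{BKP}, and for small solutions it is a perturbation. For the solutions constructed below it is the leading source of energy.

\section{Main Results}\label{sec:main}
We use the spaces
\begin{gather*}
\X=\{u\in H^1(\Omega,\R^n):\ \dv u=0,\ u\cdot\nu=0\text{ on }\Sigma\},\\
V=\{u\in\X:\ u=0\text{ on }\Gamma_D\},\qquad V_0=\{u\in V:\ u=0\text{ on }\Gamma\},
\end{gather*}
and define $N:\X\to V'$ by $N(u)=Au+B(u,u)$, where
\[
\langle Au,\phi\rangle=\int_\Omega\nabla u:\nabla\phi,\qquad
\langle B(u,w),\phi\rangle=\int_\Omega(u\cdot\nabla)w\cdot\phi .
\]
Functions on $\Omega$ or $\Gamma$ are regarded as elements of $V'$ by integration. Thus $f$ and $h$ combine to one functional $F\in V'$, and a \emph{weak solution} of (N) is a field $u\in\X$ with $u=g$ on $\Gamma_D$ and $N(u)=F$. We call $u$ \emph{non-degenerate} if
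\[
N'(u)=A+B(u,\cdot)+B(\cdot,u):V\longrightarrow V'
\]
is an isomorphism. Points are written as $(x,y)\in\R\times\R^{n-1}$ and vectors as $u=(u_1,u')$. The two classes of domains are the following.
\begin{enumerate}
\item[(D)] \emph{Domains with outlet ducts.} There is $d>0$ such that, in suitable Cartesian coordinates, each outlet has the form $\Gamma_i=\{0\}\times\omega_i$. Here $\omega_i=(0,a_i)$ if $n=2$, and $\omega_i=(0,a_i)\times(0,a_i')$ if $n=3$. The boxes $C_i=(-d,0)\times\omega_i$ are disjoint subsets of $\Omega$, and their lateral faces belong to $\Sigma$. If $n=2$, the segments that form $\Sigma$ have disjoint closures.
\item[(P)] \emph{Straight pipes.} $\Omega=(0,L)\times\omega$ with a bounded Lipschitz domain $\omega\subseteq\R^{n-1}$. Both ends are outlets, $\Gamma_D=(0,L)\times\partial\omega$ and $\Sigma=\emptyset$.
\end{enumerate}
The Dirichlet data $g$ range over $Z/V$, where $Z$ is one of the following closed spaces between $V$ and $\X$.
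\begin{enumerate}
\item[(I1)] \emph{Flows driven by forces and outlet pressures:} $n\in\{2,3\}$ and $Z=V$, so $g=0$.
\item[(I2)] \emph{Arbitrary planar inflow:} $n=2$, and $Z$ consists of all $u\in\X$ with zero flux through each component of $\partial\Omega$ that contains no outlet.
\item[(I3)] \emph{The wind tunnel:} $n=3$, and $\Omega$ is a box with finitely many disjoint smooth compact obstacles removed from its interior. The outlet is the face with normal $e_1$, and $\Sigma$ consists of the four adjacent faces. The elements of $Z$ vanish on the obstacles and equal a constant multiple of $e_1$ on the remaining face.
\end{enumerate}
The data space is the Banach space $\cD=(Z/V)\times V'$. For $R>0$ we denote by $\cO_R$ the set of all $(g,F)\in\cD$ for which (N) has a non-degenerate weak solution with $\|u\|_{L_2(\Omega)}>R$.

\begin{theorem}\label{thm:D}{\bfseries Generic Existence and Multiplicity.}\newline
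Let $\Omega$ be of class {\rm(D)} and let $Z$ be as in {\rm(I1)}, {\rm(I2)} or {\rm(I3)}. Then $\cO_R$ is open and dense in $\cD$ for every $R>0$. Consequently:
\begin{enumerate}[\rm(1)]
\item Problem {\rm(N)} has a weak solution for all data in an open dense subset of $\cD$.
\item For all data in a dense $G_\delta$-subset of $\cD$, problem {\rm(N)} has a sequence of non-degenerate weak solutions with $\|u_j\|_{L_2(\Omega)}\to\infty$.
\end{enumerate}
\end{theorem}

In a straight pipe no slip walls are needed, and the perturbation of the data may be measured in a stronger norm.

\begin{theorem}\label{thm:P}{\bfseries Straight Pipes with No-Slip Walls.}\newline
Let $\Omega$ be of class {\rm(P)}, let $g=0$, and let $h=-P_i\nu$ on $\Gamma_i$ with arbitrary $P_1,P_2\in\R$. For every $R>0$, the forces $f$ for which {\rm(N)} has a non-degenerate weak solution with $\|u\|_{L_2(\Omega)}>R$ form an open dense subset of $L_2(\Omega,\R^n)$. Hence statements {\rm(1)} and {\rm(2)} of Theorem \ref{thm:D} hold with $L_2(\Omega,\R^n)$ in place of $\cD$.
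\end{theorem}

Smoothness of the data does not restore an a priori estimate.

\begin{theorem}\label{thm:apriori}{\bfseries Failure of A Priori Estimates.}
\begin{enumerate}[\rm(1)]
\item Let $\Omega$ be of class {\rm(D)}. There are solutions $(u_j,p_j)\in C^\infty(\overline\Omega)$ of {\rm(N)} with $g=0$ such that $f_j\to0$ and $h_j\to0$ in $C^m$ for every $m$, while $\|u_j\|_{L_2(\Omega)}\to\infty$.
\item Let $\Omega$ be of class {\rm(P)}. There is $f\in C^\infty(\overline\Omega,\R^n)$ such that the set of weak solutions of {\rm(N)} with $g=0$ and $h=0$ contains a straight line.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:D} rests on the next result. It says that the do-nothing condition can imitate a prescribed uniform outflow, and in particular a rigid wall.

\begin{theorem}\label{thm:approx}{\bfseries Approximation of Flows with Prescribed Outflow.}\newline
Let $\Omega$ be of class {\rm(D)} and let $F\in V'$. Suppose that $u\in\X$ satisfies
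\begin{equation}\label{eq:closed}
u=Q_i\nu\ \text{ on }\Gamma_i,\qquad \langle N(u)-F,\phi\rangle=0\ \text{ for all }\phi\in V_0,
\end{equation}
with constants $Q_i$. Then for all $\eps,R>0$ there is $\tilde u\in u+V$ with
\[
\|N(\tilde u)-F\|_{V'}<\eps,\qquad \|\tilde u\|_{L_2(\Omega)}>R,\qquad
\|\tilde u-u\|_{H^1(\{\operatorname{dist}(\cdot,\Gamma)>\eps\})}<\eps .
\]
\end{theorem}

\begin{remark}
Smooth forces are dense in $V'$. The open set in Theorem \ref{thm:D}(1) therefore contains a dense set of data with $f\in C_c^\infty(\Omega,\R^n)$ and $h=0$. Statement (2) applies to data arbitrarily close to zero, and in a straight pipe to data arbitrarily close to those of any Poiseuille flow. It also shows that for generic time-independent data the evolution problem has no bounded absorbing set, since its equilibria are unbounded.
\end{remark}

We end this section with the earlier work. Existence for small data is due to {\scshape J.~G.~Heywood}, {\scshape R.~Rannacher} and {\scshape S.~Turek} \cite{HRT}. {\scshape G.~P.~Galdi} \cite{Galdi} proves uniqueness among small solutions. Uniqueness among all weak solutions and the a priori bound are posed as open problems in \cite[p.~180]{Galdi} and \cite[p.~294]{Rannacher}. The recent papers \cite{FSS1,FSS2} record that existence is known only for small data. Large data have been treated after changing the problem, either by a nonlinear boundary term that compensates backflow \cite{BF,BM,FSS1} or by passing to a variational inequality \cite{KN}.

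The closest work is that of {\scshape M.~Lanzend\"orfer} and {\scshape J.~Hron} \cite{LH}. For planar radial flow between two concentric open boundaries they find two explicit solutions for small or vanishing data, and no radial solution for a large pressure drop. They also report numerical non-uniqueness in a diverging channel and in a bifurcating tube. Their mechanism is a net flow from one open boundary to another. To our knowledge, existence for an open dense set of data, unbounded solution sets, and small data non-uniqueness with a single outlet or in a straight pipe are new.

Several ideas come from elsewhere. The Fredholm approach to steady flows is that of {\scshape C.~Foias} and {\scshape R.~Temam} \cite{FT}, who showed that the Dirichlet problem generically has \emph{finitely} many solutions. For the evolution problem with the do-nothing condition, openness of the set of admissible data is proved in \cite{BK}. {\scshape A.~Bahri} \cite{Bahri} obtained infinitely many solutions of superlinear elliptic equations for a residual set of right-hand sides. Linearising at a large auxiliary flow is the idea of the return method of {\scshape J.-M.~Coron} \cite{Coron}; see also \cite{CMSZ}, where a rectangle is flushed at the cost of a small force. The existence of the Euler flow in Section \ref{sec:half} rests on a theorem of {\scshape F.~De~Regibus} and {\scshape D.~Ruiz} \cite{DR}.

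\section{A Reduction Scheme}\label{sec:red}
The first lemma shows that it suffices to construct large approximate solutions. No estimate for the linearised operator is required.

\begin{lemma}\label{lem:fred}{\bfseries Non-Degenerate Solutions.}\newline
The set $\cO_R$ is open. For each $u\in Z$, the field $tu$ is non-degenerate for all $t\in\R$ outside a discrete set. If $\|u\|_{L_2(\Omega)}>R$, then $(u+V,N(u))$ belongs to the closure of $\cO_R$.
\end{lemma}
\begin{proof}
The map $u\mapsto(u+V,N(u))$ from $Z$ to $\cD$ is smooth, and its derivative at a non-degenerate point is an isomorphism. So $\cO_R$ is open by the inverse function theorem. The operator $A:V\to V'$ is an isomorphism. The operator $K=B(u,\cdot)+B(\cdot,u)$ maps $V$ boundedly into $L_{4/3}(\Omega,\R^n)$, and $V$ embeds compactly into $L_4(\Omega,\R^n)$. Hence $K:V\to V'$ is compact, and $N'(tu)=A+tK$ is invertible outside a discrete set of $t$. Letting $t\to1$ gives the last claim.
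\end{proof}

For a shear flow $U(y)e_1$ we write the linearised convection term as
\[
L_Uz=(Ue_1\cdot\nabla)z+(z\cdot\nabla)(Ue_1)=U\partial_xz+(z'\cdot\nabla_yU)\,e_1 .
\]
We shall invert it by the classical device of a Lagrangian displacement.

\begin{lemma}\label{lem:lie}{\bfseries Displacement of a Shear Flow.}\newline
Let $U$ and $\xi$ be smooth with $\dv\xi=0$. Then $z=U\partial_x\xi-(\xi'\cdot\nabla_yU)e_1$ satisfies $\dv z=0$ and $L_Uz=U^2\partial_x^2\xi$.
\end{lemma}
\begin{proof}
We have $\dv z=\partial_x\xi'\cdot\nabla_yU-\partial_x\xi'\cdot\nabla_yU=0$. Moreover, $z'=U\partial_x\xi'$ and $U\partial_xz=U^2\partial_x^2\xi-(U\partial_x\xi'\cdot\nabla_yU)e_1$.
\end{proof}

\section{The Case of a Straight Pipe}\label{sec:pipe}
This section proves Theorem \ref{thm:P} and Theorem \ref{thm:apriori}(2). On $V$, the traction $-P_i\nu$ acts as a constant force parallel to $e_1$, so we may take $h=0$. If $z\in V$ is smooth, vanishes near $\Gamma_D$ and satisfies $\partial_xz'=0$ on $\Gamma$, then integration by parts gives
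\begin{equation}\label{eq:AL2}
Az=-\Delta z+\nabla\partial_xz_1\quad\text{in }V'.
\end{equation}

\subsection*{A Line of Solutions}
We first find a positive $U\in H_0^1(\omega)\cap C^\infty(\omega)$ with
\begin{equation}\label{eq:profile}
\Delta U\in C_c^\infty(\omega),\qquad\int_\omega\frac{\Delta U}{U^2}=0 .
\end{equation}
Choose $U_0\in H^1_0(\omega)$ such that $-\Delta U_0\in C_c^\infty(\omega)$ is non-negative and not zero. Then $U_0$ is bounded and positive, and the integral is negative for $U_0$. Let $\omega_0\Subset\omega$ be a ball, and put $U=U_0+\zeta$ with $\zeta\in C_c^\infty(\omega_0)$ and $|\zeta|\le\frac12\min_{\overline{\omega_0}}U_0$. Then
\[
\int_{\omega_0}\frac{\Delta U}{U^2}=2\int_{\omega_0}\frac{|\nabla U|^2}{U^3}+\int_{\partial\omega_0}\frac{\partial_\nu U_0}{U_0^2}.
\]
So the integral in \eqref{eq:profile} is positive if $\|\nabla\zeta\|_{L_2}$ is large. Replacing $\zeta$ by $s\zeta$ with a suitable $s\in(0,1)$ gives \eqref{eq:profile}.

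By \eqref{eq:profile} there is $v\in C_c^\infty(\omega,\R^{n-1})$ with $\dv(v/U)=-\Delta U/U^2$. The field $w=(-x\dv v,\,v)$ belongs to $V$, and
\[
L_Uw=(v\cdot\nabla U-U\dv v)\,e_1=(\Delta U)\,e_1=-A(Ue_1).
\]
Since $B(Ue_1,Ue_1)=0$, we obtain
\[
N(\Lambda Ue_1+w)=N(w)\qquad\text{for all }\Lambda\in\R .
\]
By \eqref{eq:AL2}, $N(w)$ is given by a force $f_0\in C^\infty(\overline\Omega,\R^n)$. This proves Theorem \ref{thm:apriori}(2).

\subsection*{A Dense Set of Forces}
Let $\mathcal S$ be the space of solenoidal $\eta\in C^\infty(\overline\Omega,\R^n)$ that vanish near $\overline{\Gamma_D}$ and satisfy $\int_\omega\eta_1(0,y)\,dy=0$ and $\eta'=0$ on $\Gamma$. We claim that the fields
\begin{equation}\label{eq:dense}
U^2\eta+\nabla\pi,\qquad \eta\in\mathcal S,\quad\pi\in H^1(\Omega),\quad\pi=0\text{ on }\Gamma,
\end{equation}
are dense in $L_2(\Omega,\R^n)$.

Let $\phi$ be orthogonal to all of them. Testing with compactly supported $\eta$ gives $U^2\phi=\nabla\pi_0$ with $\pi_0\in H^1(\Omega)$. Next we test with $\eta=(\chi(x)\dv b(y),-\chi'(x)b(y))$, where $b\in C_c^\infty(\omega,\R^{n-1})$ and $\chi$ is constant near $0$ and near $L$. This shows that $\pi_0$ is constant on each end. We may assume that the constants are $0$ at $x=0$ and $c$ at $x=L$. Then $c\,U^{-2}=\int_0^L\phi_1\,dx\in L_2(\omega)$. Let $\rho$ be the distance to $\partial\omega$. Hardy's inequality gives $U/\rho\in L_2(\omega)$, whereas $1/\rho\notin L_1(\omega)$. Hence $1/U\notin L_2(\omega)$, which forces $c=0$. Thus $\nabla\pi_0$ is among the fields \eqref{eq:dense}, and $\int U^2|\phi|^2=\int\nabla\pi_0\cdot\phi=0$. The claim follows.

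\subsection*{Proof of Theorem \ref{thm:P}}
Let $f\in L_2(\Omega,\R^n)$ and $\eps>0$. Choose $\eta$ and $\pi$ as in \eqref{eq:dense} with $\|f_0+U^2\eta+\nabla\pi-f\|_{L_2}<\eps$. Choose $v_0\in C_c^\infty(\omega,\R^{n-1})$ with $\dv v_0=\eta_1(0,\cdot)$, and set
\[
\xi(x,y)=\int_0^x(x-s)\,\eta(s,y)\,ds-x\,(0,v_0(y)).
\]
Then $\dv\xi=0$ and $\partial_x^2\xi=\eta$. The field $z$ of Lemma \ref{lem:lie} is smooth and vanishes near $\Gamma_D$. It satisfies $L_Uz=U^2\eta$, and $\partial_xz'=U\eta'=0$ on $\Gamma$. Put $u=\Lambda Ue_1+w+\Lambda^{-1}z$. Since $\nabla\pi=0$ in $V'$, we have
\[
N(u)=f_0+U^2\eta+\nabla\pi+\Lambda^{-1}\big(Az+B(w,z)+B(z,w)\big)+\Lambda^{-2}B(z,z).
\]
By \eqref{eq:AL2}, all terms are given by functions in $L_2$. For large $\Lambda$, the force is therefore within $\eps$ of $f$, and $\|u\|_{L_2}>R$. Both properties persist for $tu$ with $t$ near $1$, because
\[
N(tu)=tN(u)+(t^2-t)B(u,u)
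\]
and $(u\cdot\nabla)u$ is smooth and vanishes near $\Gamma_D$. By Lemma \ref{lem:fred} we may choose $t$ so that $tu$ is non-degenerate. This proves density. Openness follows from Lemma \ref{lem:fred} and the continuity of the map $L_2(\Omega,\R^n)\to V'$. Baire's theorem, applied with $R=1,2,\dots$, completes the proof.\qed

\section{The Halfspace Case}\label{sec:half}
We now construct the layer of jets, in stretched variables $(X,Y)\in\R^2$. A stream function $\psi$ has velocity $w=(\psi_Y,-\psi_X)$. With $\{\psi,\varphi\}=\psi_Y\varphi_X-\psi_X\varphi_Y$ we have
\begin{equation}\label{eq:curl}
\operatorname{curl}\big((w\cdot\nabla)w-\Delta w\big)=\Delta^2\psi-\{\psi,\Delta\psi\}.
\end{equation}

\subsection*{The Euler Flow and its Linearisation}
The following flow is constructed in Appendix A.

\begin{proposition}\label{prop:front}{\bfseries A Turning Euler Flow.}\newline
There are $\ell>0$, $s_1>1$, a smooth non-decreasing function $\gamma$ with $\gamma=0$ on $(-\infty,1]$ and $\gamma=1$ on $[s_1,\infty)$, and smooth functions $\Theta$ on $[-\ell,\ell]$ and $\Psi$ on the closure of $G=\R\times(-\ell,\ell)$, with the following properties.
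\begin{enumerate}[\rm(1)]
\item $\Theta''+\gamma(\Theta)=0$ and $\Theta(\pm\ell)=0$. The function $\Theta$ is even, $\Theta(0)>s_1$, and $\Theta'<0$ on $(0,\ell]$.
\item The Dirichlet operator $\cA=-\partial_Y^2-\gamma'(\Theta)$ in $L_2(-\ell,\ell)$ is positive definite.
\item $\Delta\Psi+\gamma(\Psi)=0$, $0<\Psi<\Theta$ and $\Psi_X>0$ in $G$, and $\Psi=0$ on $\partial G$.
\item $\Psi\to0$ as $X\to-\infty$ and $\Psi\to\Theta$ as $X\to+\infty$, exponentially and with all derivatives.
\end{enumerate}
\end{proposition}

The vorticity of this flow is locally constant outside the band $\cB=\{1\le\Psi\le s_1\}$. Viscosity therefore acts only in $\cB$, which stays away from $\partial G$, from $X=-\infty$ and from the line where the limiting shear flow changes direction. This is why regular corrections exist.

Let $\cP_m$ be the space of $\varphi\in C^\infty(\overline G)$ with the following behaviour. As $X\to-\infty$, $\varphi$ and each of its derivatives decay exponentially. As $X\to+\infty$, the same holds for $\varphi-\varphi^\infty$, where $\varphi^\infty$ is a polynomial in $X$ of degree at most $m$ with coefficients in $C^\infty([-\ell,\ell])$. The linearised Euler operator is
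\[
\cL\varphi=\{\Psi,\Delta\varphi\}+\{\varphi,\Delta\Psi\}=\{\Psi,M\varphi\},\qquad M=\Delta+\gamma'(\Psi).
\]

\begin{lemma}\label{lem:lin}{\bfseries The Linearised Euler Equations.}\newline
Let $H\in\cP_m$ be supported in $\cB$. There is $\varphi\in\cP_{m+1}$ with $\cL\varphi=H$ and $\varphi=0$ on $\partial G$, such that $\Delta\varphi$ is supported in $\cB$.
\end{lemma}
\begin{proof}
We first solve $\{\Psi,\vartheta\}=H$. Since $\Psi_X>0$, the map $(X,Y)\mapsto(s,Y)=(\Psi,Y)$ is a diffeomorphism from $G$ onto $\{0<s<\Theta(Y)\}$. In these coordinates the equation reads $\partial_Y\vartheta=-H/\Psi_X$. Integration from $Y=0$ gives a smooth solution supported in $\cB$.

Each set $\cB\cap\{X\le X_1\}$ is compact. For large $X_1$, a neighbourhood of $\cB\cap\{X\ge X_1\}$ consists of two parts on which $\Psi_Y$ is bounded away from zero. On each part we use the coordinates $(X,s)$, in which the equation reads $\partial_X\vartheta=H/\Psi_Y$. These coordinates differ from $(X,\Theta(Y))$ by terms that decay exponentially with all derivatives. Integration in $X$ shows that $\vartheta\in\cP_{m+1}$.

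We may add any multiple of $\gamma'(\Psi)$ to $\vartheta$. Since $\int_G\gamma'(\Psi)\Psi_X=\int_{-\ell}^\ell\gamma(\Theta)\,dY>0$, we can arrange that
\begin{equation}\label{eq:orth}
\int_G\vartheta\,\Psi_X=0 .
\end{equation}

It remains to solve $M\varphi=\vartheta$. The finite sum $\varphi^\infty=-\sum_{i\ge0}\cA^{-i-1}\partial_X^{2i}\vartheta^\infty$ satisfies $(\partial_X^2-\cA)\varphi^\infty=\vartheta^\infty$. Let $\chi$ be smooth with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Then $\vartheta_0=\vartheta-M(\chi(X)\varphi^\infty)$ decays exponentially at both ends. It is orthogonal to $\Psi_X$ by \eqref{eq:orth}, because $M\Psi_X=0$ and $\Psi_X$ decays exponentially.

The operator $-M$ is self-adjoint on $H^2(G)\cap H_0^1(G)$. Its limits at $X=\pm\infty$ are positive definite, so its essential spectrum has a positive lower bound. The eigenfunction $\Psi_X$ is positive, so it is the ground state and spans the kernel. Hence $M\varphi_0=\vartheta_0$ has a solution in $H^2(G)\cap H^1_0(G)$. By Lemma \ref{lem:decay} it decays exponentially with all derivatives. Now $\varphi=\chi\varphi^\infty+\varphi_0$ is as required, since $\Delta\varphi=\vartheta-\gamma'(\Psi)\varphi$.
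\end{proof}

\subsection*{The Viscous Flow}
We extend $\Theta$ to a smooth $4\ell$-periodic function by odd reflection at the points of $\ell+2\ell\mathbb Z$. In the next statement $q$ is the mean velocity, $\Lambda$ is the amplitude of the jets, and $X=D$ is the outlet.

\begin{proposition}\label{prop:cell}{\bfseries A Self-Sustained Layer.}\newline
For $|q|\le1$, $\Lambda\ge1$ and $D\ge2$ there are smooth functions $w,\pi,r$ on $(-\infty,D]\times\R$, $4\ell$-periodic in $Y$, and a number $\Pi$ depending continuously on $\Lambda$, such that
\begin{enumerate}[\rm(1)]
\item $(w\cdot\nabla)w-\Delta w+\nabla\pi=r$ and $\dv w=0$;
\item $w=qe_1$ and $\pi=0$ for $X\le-D$;
\item $w_2=\partial_Yw_1=0$ for $Y\in\ell+2\ell\mathbb Z$.
\end{enumerate}
For every $m$ there are $C,K,c>0$, independent of $q,\Lambda,D$, such that with $E=D^K(\Lambda^{-1}+\Lambda^2e^{-cD})$ we have
\begin{gather}
\|r\|_{C^m}+\|\partial_Xw-\pi e_1-\Pi e_1\|_{C^m(\{X=D\})}\le CE,\label{eq:c1}\\
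\|w-\Lambda\Theta'(Y)e_1\|_{C^1(\{D/2\le X\le D\})}\le C(D^K+E),\label{eq:c2}\\
\big|\Pi-\tfrac12\Lambda^2\Theta'(\ell)^2\big|\le C(\Lambda D^K+E).\label{eq:c3}
\end{gather}
\end{proposition}
\begin{proof}
All bounds below hold for any fixed number of derivatives. We increase $K$ and decrease $c$ finitely many times without comment.

\emph{Step 1: Two interior corrections.} The function $\Delta^2\Psi=-\Delta\gamma(\Psi)$ lies in $\cP_0$ and is supported in $\cB$. Lemma \ref{lem:lin} gives $\varphi_1\in\cP_1$ with $\cL\varphi_1=\Delta^2\Psi+q\gamma'(\Psi)\Psi_X$. Since $\cL Y=-\gamma'(\Psi)\Psi_X$, the function $\Phi=qY+\varphi_1$ satisfies
\begin{equation}\label{eq:first}
\cL\Phi=\Delta^2\Psi .
\end{equation}
As $\Delta\Phi$ is supported in $\cB$, the lemma applies again. It gives $\varphi_2\in\cP_2$ with
\begin{equation}\label{eq:second}
\cL\varphi_2=\Delta^2\Phi-\{\Phi,\Delta\Phi\}.
\end{equation}
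The right-hand sides are polynomials in $q$. We solve coefficient by coefficient, so all bounds are uniform in $|q|\le1$. The functions $\Psi,\varphi_1,\varphi_2$ vanish on $\partial G$ and are harmonic near $\partial G$. Their odd periodic extensions are therefore smooth.

\emph{Step 2: A correction at the outlet.} Write $\varphi_1^\infty=a(Y)+Xb(Y)$, so that $b(\pm\ell)=0$. Letting $X\to\infty$ in \eqref{eq:first} gives
\[
-\Theta'\,\cA b=\Theta''''.
\]
Thus $\cA b$ is odd. Since $\cA$ is invertible and commutes with reflection, $b$ is odd. Near $Y=\pm\ell$ the function $\Theta$ is affine, and so is $b$. Near $Y=0$ we have $\Theta'=-Y$. It follows that
\[
J=\frac{bb'+2b''}{\Theta'}
\]
is smooth on $[-\ell,\ell]$ and is a multiple of $Y\mp\ell$ near $\pm\ell$. Hence $J-\partial_X^2\varphi_2(D,\cdot)$ has a smooth odd periodic extension, and lies in the domain of every power of $\cA$. For $X\le D$ we set
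\[
\varphi_3(X,\cdot)=e^{(X-D)\cA^{1/2}}\cA^{-1}\big(J-\partial_X^2\varphi_2(D,\cdot)\big).
\]
Then $\varphi_3=O(D^Ke^{c(X-D)})$ and $\Delta\varphi_3+\gamma'(\Theta)\varphi_3=0$. In particular, $\varphi_3$ also has a smooth odd extension. By Proposition \ref{prop:front}(4),
\begin{equation}\label{eq:third}
\begin{gathered}
\cL\varphi_3=\big\{\Psi,(\gamma'(\Psi)-\gamma'(\Theta))\varphi_3\big\}=O(D^Ke^{-cD})\quad\text{for }X\le D,\\
\partial_X^2(\varphi_2+\varphi_3)=J\quad\text{for }X=D.
\end{gathered}
\end{equation}

\emph{Step 3: The momentum equation.} With the extended functions, with $\varphi=\varphi_2+\varphi_3$, and with $\chi$ as in the proof of Lemma \ref{lem:lin}, define
\[
\psi=qY+\chi(X+D)\big(\Lambda\Psi+\varphi_1+\Lambda^{-1}\varphi\big),\qquad w=(\psi_Y,-\psi_X).
\]
Property (3) and estimate \eqref{eq:c2} are immediate. In $G\cap\{-D+1\le X\le D\}$, the identities $\{\Psi,\Delta\Psi\}=0$, \eqref{eq:first} and \eqref{eq:second} give
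\begin{align*}
\{\psi,\Delta\psi\}-\Delta^2\psi=\cL\varphi_3&+\Lambda^{-1}\big(\{\Phi,\Delta\varphi\}+\{\varphi,\Delta\Phi\}-\Delta^2\varphi\big)\\
&+\Lambda^{-2}\{\varphi,\Delta\varphi\}.
\end{align*}
This is $O(E)$ by \eqref{eq:third}. The left-hand side is also $O(E)$ for $-D\le X\le-D+1$, where $\psi-qY=O(\Lambda D^Ke^{-cD})$. By reflection, the bound holds for all $Y$. Put
\[
\pi(X,Y)=-\int_{-D}^X\big(w\cdot\nabla w_1-\Delta w_1\big)(s,Y)\,ds
\]
and define $r$ by (1). Then (2) holds, $r_1=0$, and $r_2=0$ for $X\le-D$. By \eqref{eq:curl}, $\partial_Xr_2=O(E)$. Integration costs one factor $D$, so $r=O(E)$.

\emph{Step 4: The boundary condition.} At $X=D$ we have
\begin{gather*}
\psi_Y=\Lambda\Theta'+O(D^K+\Lambda e^{-cD}),\qquad \psi_{XX}=\Lambda^{-1}J+O(\Lambda e^{-cD}),\\
\psi_X-b,\ \psi_{XXX}=O(\Lambda^{-1}D^K+\Lambda e^{-cD}).
\end{gather*}
So the tangential traction $\partial_Xw_2=-\psi_{XX}$ is $O(E)$. For the normal traction, $\dv w=0$ and the second component of (1) give
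\begin{align*}
\partial_Y(\partial_Xw_1-\pi)&=w\cdot\nabla w_2-\Delta w_2-\partial_Y^2w_2-r_2\\
&=-\psi_Y\psi_{XX}+\psi_X\psi_{XY}+\psi_{XXX}+2\psi_{XYY}-r_2\\
&=-\Theta'J+bb'+2b''+O(E)=O(E).
\end{align*}
This proves \eqref{eq:c1} with $\Pi=(\partial_Xw_1-\pi)(D,\ell)$, which is continuous in $\Lambda$.

On the line $Y=\ell$ we have $w_2=0$. There $\Delta w_1=\partial_Y\Delta\psi$ vanishes, except for $-D\le X\le-D+1$, where it is $O(E)$. Hence $-\pi(D,\ell)=\frac12w_1(D,\ell)^2-\frac12q^2+O(E)$, and \eqref{eq:c3} follows.
\end{proof}

\section{The Case of a Bounded Domain}\label{sec:dom}
Let $\Omega$ be of class (D). In each box $C_i$ we use the coordinates of its definition, and we omit the index $i$ where possible.

\subsection*{Inserting the Layer}
Fix constants $Q_i$ and $0<\delta<d/4$. For large $j\in\mathbb N$ we apply Proposition \ref{prop:cell} in $C_i$ with
\[
k=\frac{2\ell j}{a_i},\qquad D=2\delta k,\qquad q=\frac{Q_i}{k},\qquad X=kx+D,\qquad Y=ky_1-\ell .
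\]
If $\Lambda$ is comparable to $e^{\sqrt j}$, then $E$ tends to zero faster than any power of $j$, for every $m$. By \eqref{eq:c3} and the intermediate value theorem, we may choose such a $\Lambda=\Lambda_i$ with
\begin{equation}\label{eq:match}
k^2\Pi=P^{(j)}:=j^2e^{2\sqrt j}.
\end{equation}
This value is the same for all outlets. Define $W=k\,w(X,Y)$ in $C_i$, with third component zero if $n=3$. Then $W=Q_ie_1$ for $x\le-4\delta$, and $W$ satisfies the slip conditions on the lateral faces of $C_i$. Moreover,
\begin{equation}\label{eq:W}
\begin{aligned}
(W\cdot\nabla)W-\Delta W+\nabla(k^2\pi)&\longrightarrow0&&\text{in }C^m(\overline{C_i}),\\
\partial_\nu W-(k^2\pi+P^{(j)})\,\nu&\longrightarrow0&&\text{in }C^m(\overline{\Gamma_i})
\end{aligned}
\end{equation}
for every $m$. With $U_k(y)=\Theta'(ky_1-\ell)$, estimate \eqref{eq:c2} gives
\begin{equation}\label{eq:shear}
\|W-k\Lambda U_ke_1\|_{C^1(C_i\cap\{x\ge-\delta\})}\le Cj^{K+2}.
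\end{equation}
In particular, $\|W\|_{L_2(C_i)}\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:apriori}(1)]
Take $Q_i=0$. Let $(u_j,p_j)=(W,k^2\pi+P^{(j)})$ in the boxes and $(u_j,p_j)=(0,P^{(j)})$ elsewhere. The claim follows from \eqref{eq:W} and \eqref{eq:shear}.
\end{proof}

\subsection*{Generating a Traction}
The next lemma shows that perturbations of the layer act as arbitrary tractions.

\begin{lemma}\label{lem:traction}{\bfseries Effective Tractions.}\newline
Let $\tau\in C_c^\infty(\Gamma_i,\R^n)$. There are smooth $z_k\in V$, supported in $\overline{C_i}\cap\{x\ge-\delta\}$, whose $C^1$-norms grow at most polynomially in $k$ and which satisfy
\[
\limsup_{k\to\infty}\|L_{U_k}z_k-\tau\|_{V'}\le C_\tau\sqrt\delta .
\]
The constant $C_\tau$ does not depend on $\delta$.
\end{lemma}
\begin{proof}
Let $\kappa>0$ be the mean value of $\Theta'^2$. Then $U_k^2\to\kappa$ weakly$^*$ in $L_\infty$. Put $\chi_\delta(x)=\chi(1+x/\delta)$. We treat the tangential and normal parts of $\tau$ separately and add the results. All fields below vanish near $\Sigma$ and for $x\le-\delta$.

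For the tangential part, let
\[
\eta=\kappa^{-1}\big(-\chi_\delta\dv_y\tau',\ (\partial_x\chi_\delta)\,\tau'\big),\qquad
\xi(x,y)=\int_{-\delta}^x(x-s)\,\eta(s,y)\,ds .
\]
Both fields are solenoidal. Lemma \ref{lem:lie} gives $z_k$ with $L_{U_k}z_k=U_k^2\eta$. This converges to $\kappa\eta$ weakly in $L_2(\Omega)$, hence strongly in $V'$. For $\phi\in V$,
\[
\int_\Omega\kappa\eta\cdot\phi=\int_{\Gamma_i}\tau'\cdot\phi'-\int_{C_i}\chi_\delta\,\big(\tau'\cdot\partial_x\phi'+\phi_1\dv_y\tau'\big).
\]
The last integral is at most $C_\tau\sqrt\delta\,\|\phi\|_{H^1}$ in modulus.

For the normal part, let $z_k$ be the field parallel to the $(x,y_1)$-plane with stream function $(2\kappa k)^{-1}\chi_\delta(x)\tau_1(y)\Theta(ky_1-\ell)$. Then $z_k=(2\kappa)^{-1}\chi_\delta\tau_1U_ke_1+O(k^{-1})$ uniformly, for fixed $\delta$. Since $L_{U_k}z_k=\dv(U_ke_1\otimes z_k+z_k\otimes U_ke_1)$, integration by parts gives
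\[
\langle L_{U_k}z_k,\phi\rangle=\frac1\kappa\int_{\Gamma_i}U_k^2\tau_1\phi_1-\frac1\kappa\int_{C_i}\chi_\delta U_k^2\tau_1\,\partial_x\phi_1+O(k^{-1})\|\phi\|_{H^1}.
\]
The trace map $V\to L_2(\Gamma)$ is compact, so the first term converges to $\tau_1e_1$ in $V'$. The second is at most $C_\tau\sqrt\delta\,\|\phi\|_{H^1}$ in modulus.
\end{proof}

\subsection*{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:approx}]
An element of $V$ is annihilated by all $\tau\in C_c^\infty(\Gamma,\R^n)$ exactly if it belongs to $V_0$. By \eqref{eq:closed} and the Hahn-Banach theorem, there is such a $\tau$ with
\[
\|N(u)+\tau-F\|_{V'}<\eps/4 .
\]

Next we make $u$ constant near the outlets. In $C_i$, extend $u$ by $Q_ie_1$ to $x>0$. For small $t>0$ put $\beta(x)=x+t\chi(2+3x/d)$ and
\[
\hat u(x,y)=\big(u_1(\beta(x),y),\ \partial_x\beta(x)\,u'(\beta(x),y)\big).
\]
Outside the boxes let $\hat u=u$. Then $\hat u\in u+V$, and $\hat u=Q_ie_1$ for $x>-t$. As $t\to0$, we have $\hat u\to u$ in $H^1(\Omega)$. Fix $t$ such that $\|\hat u-u\|_{H^1}<\eps$ and $\|N(\hat u)-N(u)\|_{V'}<\eps/4$. Then fix $\delta$ with $4\delta<\min\{t,d,\eps\}$, so small that the bounds of Lemma \ref{lem:traction} for the various outlets add up to less than $\eps/4$.

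Let $v_j$ equal $W$ in the layers $C_i\cap\{x>-4\delta\}$ and $\hat u$ elsewhere. Then $v_j\in u+V$. The field $\hat u$ is constant in the layers, so they do not contribute to $N(\hat u)$. We integrate by parts in the layers. The lateral faces do not contribute, by the slip conditions. Neither do the faces $x=-4\delta$, where $\nabla W=0$ and $\pi=0$. So \eqref{eq:W} gives
\[
\langle N(v_j)-N(\hat u),\phi\rangle=P^{(j)}\int_\Gamma\phi\cdot\nu+o(1)\|\phi\|_{H^1},\qquad\phi\in V .
\]
The integral vanishes, since $\phi$ is solenoidal and $\phi\cdot\nu=0$ outside $\Gamma$. Hence $N(v_j)\to N(\hat u)$ in $V'$.

Finally, let $\tilde u_j=v_j+(k\Lambda)^{-1}z_k$ in each box, with $z_k$ from Lemma \ref{lem:traction}, and $\tilde u_j=v_j$ elsewhere. The contribution of $C_i$ to $N(\tilde u_j)-N(v_j)$ is
\[
(k\Lambda)^{-1}\big(Az_k+B(W,z_k)+B(z_k,W)\big)+(k\Lambda)^{-2}B(z_k,z_k).
\]
The amplitude $\Lambda$ grows faster than any power of $k$. By \eqref{eq:shear}, this expression therefore equals $L_{U_k}z_k+o(1)$ in $V'$. Altogether,
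\[
\limsup_{j\to\infty}\|N(\tilde u_j)-F\|_{V'}\le3\eps/4 .
\]
Also $\|\tilde u_j\|_{L_2}\to\infty$ by \eqref{eq:shear}, and $\tilde u_j=\hat u$ outside the layers. Any $\tilde u_j$ with $j$ large is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $(g,F)\in\cD$. Proposition \ref{prop:leray} gives a solution $u$ of \eqref{eq:closed} with Dirichlet datum $g$. By Theorem \ref{thm:approx} and Lemma \ref{lem:fred}, $(g,F)$ lies in the closure of the open set $\cO_R$. This proves the first assertion and (1). By Baire's theorem, $\bigcap_{R\in\mathbb N}\cO_R$ is a dense $G_\delta$-set, which proves (2).
\end{proof}

\appendix
\section{A Turning Euler Flow}
This appendix proves Proposition \ref{prop:front}.

\subsection*{The Shear Profile}
For small $\epsilon>0$ let $s_1=1+\epsilon$. Choose $\gamma$ as in the proposition, with $\gamma>0$ on $(1,\infty)$. Put $\mathcal G(s)=\int_0^s\gamma$ and
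\[
\alpha(t)=\int_0^\infty\big(t^2-2\mathcal G(s)\big)_+^{1/2}\,ds,\qquad t>0 .
\]
Since $\mathcal G(s)\le(s-1)_+$, we have $\alpha(t)\ge\alpha_0(t):=t+t^3/3$. For $t^2>2\epsilon$,
\[
\alpha(t)=t+\int_1^{s_1}\big(t^2-2\mathcal G(s)\big)^{1/2}\,ds+\tfrac13\big(t^2-2\mathcal G(s_1)\big)^{3/2}.
\]
Hence $\alpha\to\alpha_0$ in $C^2_{\rm loc}(0,\infty)$ as $\epsilon\to0$. The function $2\alpha_0(t)/t^2=2/t+2t/3$ has positive second derivative, tends to infinity at both ends, and is minimal at $\sqrt3$. We may therefore fix $\epsilon$ so small that $2\alpha(t)/t^2$ has a unique minimum point $t_*$, with positive second derivative there and with $t_*^2>2\epsilon$. Let $\ell$ be the minimum value.

The functional
\[
\mathcal I(\theta)=\int_{-\ell}^\ell\big(\tfrac12\theta'^2-\mathcal G(\theta)\big)\,dY
\]
is coercive on $H_0^1(-\ell,\ell)$ and attains its minimum. A non-zero critical point is positive, concave and even. It satisfies $\theta'^2=t^2-2\mathcal G(\theta)$ with $t=\theta'(-\ell)$, and so
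\[
\mathcal I(\theta)=\int_{-\ell}^\ell\big(\theta'^2-\tfrac12t^2\big)\,dY=2\alpha(t)-\ell t^2\ge0,
\]
with equality only for $t=t_*$.

Let $\theta_t$ solve $\theta''+\gamma(\theta)=0$ with $\theta(-\ell)=0$ and $\theta'(-\ell)=t$. For $t$ near $t_*$, its next zero is $-\ell+2\lambda(t)$, where $\lambda(t)=\alpha'(t)/t$. At $t_*$, the function $2\alpha(t)-\ell t^2$ has vanishing first and positive second derivative. This means $\lambda(t_*)=\ell$ and $\lambda'(t_*)>0$. Thus $\Theta=\theta_{t_*}$ has property (1), $\min\mathcal I=0$, and the only minimisers are $0$ and $\Theta$.

Since $\Theta$ is a minimiser, $\cA\ge0$. The function $\zeta=\partial_t\theta_t|_{t=t_*}$ solves $\zeta''+\gamma'(\Theta)\zeta=0$ with $\zeta(-\ell)=0$ and $\zeta'(-\ell)=1$. Differentiating $\theta_t(-\ell+2\lambda(t))=0$ gives $\zeta(\ell)=2t_*\lambda'(t_*)\neq0$. So $\cA$ has trivial kernel, and (2) follows.

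\subsection*{The Connection to the State of Rest}
We use \cite[Theorem 1.1]{DR}, which for an interval as cross-section reads as follows. \emph{Let $\gamma\in C^1(\R)$. Suppose that $\min\mathcal I=\mathcal I(0)=0$, that $0$ is an isolated minimiser, and that a positive minimiser exists. Let $\Theta$ be the smallest positive minimiser. Then $\Delta\Psi+\gamma(\Psi)=0$ has a classical solution in $G$, vanishing on $\partial G$, with $0<\Psi<\Theta$ and $\Psi_X>0$. It converges uniformly to $0$ as $X\to-\infty$ and to $\Theta$ as $X\to+\infty$.}

We have just checked the hypotheses, so (3) holds. By elliptic regularity, $\Psi$ is smooth with bounded derivatives. Property (4) follows by applying the next lemma to $\Theta-\Psi$ at $+\infty$ and to $\Psi$ at $-\infty$, with a difference quotient of $\gamma$ as coefficient.

\begin{lemma}\label{lem:decay}{\bfseries Exponential Decay.}\newline
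Let $\varphi$ be a bounded solution of $\Delta\varphi+\mu\varphi=\vartheta$ in $G$ with $\varphi=0$ on $\partial G$, where $\mu$ is smooth with bounded derivatives. Suppose that, as $X\to+\infty$, $\mu\to\gamma'(\Theta)$ uniformly and $\vartheta$ decays exponentially with all derivatives. Then $\varphi$ decays exponentially with all derivatives. The same holds for $X\to-\infty$ if $\mu\to0$.
\end{lemma}
\begin{proof}
Let $e(X)=\|\varphi(X,\cdot)\|_{L_2}^2$. The limiting operator on $(-\ell,\ell)$ is positive definite. So for large $|X|$,
\[
e''\ge2\int_{-\ell}^{\ell}\big(\varphi_Y^2-\mu\varphi^2+\vartheta\varphi\big)\,dY\ge c\,e-C\|\vartheta(X,\cdot)\|_{L_2}^2 .
\]
Since $e$ is bounded, the comparison principle gives exponential decay of $e$. Local elliptic estimates give the rest.
\end{proof}

\section{Flows with Prescribed Outflow}
The following is the Leray-Hopf argument, adapted to the slip walls.

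\begin{proposition}\label{prop:leray}{\bfseries Existence for Uniform Outflow.}\newline
Let $\Omega$ be of class {\rm(D)} and let $Z$ be as in {\rm(I1)}, {\rm(I2)} or {\rm(I3)}. For all $a_0\in Z$ and $F\in V'$ there are constants $Q_i$ and $u\in a_0+V$ satisfying \eqref{eq:closed}.
\end{proposition}
\begin{proof}
It suffices to find $a\in a_0+V$ with $a=Q_i\nu$ on $\Gamma_i$ and
\begin{equation}\label{eq:hopf}
|\langle B(w,a),w\rangle|\le\tfrac12\|\nabla w\|_{L_2}^2,\qquad w\in V_0 .
\end{equation}
Indeed, $\langle B(a+w,w),w\rangle=0$ for $w\in V_0$. Hence
\[
\langle N(a+w)-F,w\rangle\ge\tfrac12\|\nabla w\|_{L_2}^2-C\|\nabla w\|_{L_2},
\]
and Galerkin's method gives a solution $u=a+w$.

In case (I1) take $a=0$. In case (I3) take $a=Q(e_1-a_*)$, where $Qe_1$ is the inflow velocity. Here $a_*$ is Hopf's solenoidal extension of the boundary value $e_1$ on the obstacles, supported close to them \cite[Section IV.2]{GR}.

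Consider case (I2). Smooth, compactly supported boundary values on $\Gamma$ with zero total flux extend to elements of $V$. Adding such an element, we may assume that $a_0$ has zero flux through every component of $\partial\Omega$. Let $Q_i$ be the mean of $a_0\cdot\nu$ over $\Gamma_i$. In $C_i$ we add $\chi(2+3x/d)(Q_ie_1-a_0)$ to $a_0$. The divergence of this field has mean zero, because $a_0$ has the same flux through all cross-sections of $C_i$. We remove that divergence by a field in $H_0^1(C_i,\R^2)$. Thus we may assume $a_0=Q_i\nu$ on $\Gamma_i$, and $a_0=\nabla^\perp\zeta$ with $\zeta\in H^2(\Omega)$ \cite[Theorem I.3.1]{GR}.

Let $d_\Sigma$ and $d_0$ be the distances to $\Sigma$ and to $\partial\Omega\setminus\Sigma$. Let $\rho_0$ be a regularised distance, smooth in $\Omega$, comparable to $d_0$ and with bounded gradient. Choose a smooth non-decreasing $\sigma$ with $\sigma(t)=t$ for $t\le c$ and $\sigma$ constant for $t\ge2c$. If $c$ is small, then on the set $\Omega_c=\{d_\Sigma<3c\rho_0\}$ the nearest boundary point is unique and lies in the interior of a segment of $\Sigma$. So $\rho=\rho_0\,\sigma(d_\Sigma/\rho_0)$ is smooth in $\Omega$ and comparable to the distance to $\partial\Omega$, and
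\[
\frac{|w\cdot\nabla\rho|}{\rho}\le C\,\mathbf 1_{\Omega_c}\frac{|w\cdot\nabla d_\Sigma|}{d_\Sigma}+C\,\frac{|w|}{d_0}.
\]
For $w\in V_0$, both terms have $L_2$-norm at most $C\|\nabla w\|_{L_2}$. For the first, this is Hardy's inequality along the normals to $\Sigma$, where $w\cdot\nu=0$. For the second, it is Hardy's inequality for $H^1$-functions that vanish on a finite union of non-degenerate boundary arcs of a Lipschitz domain \cite{EHR}.

Let $\theta$ be Hopf's cut-off function: $0\le\theta\le1$, $\theta=1$ near $0$, $\theta=0$ on $[\epsilon,\infty)$, and $|\theta'(t)|\le\epsilon/t$. Put $a=\nabla^\perp(\theta(\rho)\zeta)$, which equals $a_0$ near $\partial\Omega$. We integrate by parts and use $(w\cdot\nabla)w=\frac12\nabla|w|^2+(\operatorname{curl}w)\,w^\perp$. Since $w\cdot\nu$ and $|w|^2a\cdot\nu$ vanish on $\partial\Omega$, this gives
\begin{align*}
|\langle B(w,a),w\rangle|&=\Big|\int_\Omega(\operatorname{curl}w)\;w\cdot\nabla\big(\theta(\rho)\zeta\big)\Big|\\
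&\le C\big(\|\nabla\zeta\|_{L_4(\{\rho<\epsilon\})}+\epsilon\|\zeta\|_{L_\infty}\big)\|\nabla w\|_{L_2}^2 .
\end{align*}
For small $\epsilon$ we obtain \eqref{eq:hopf}.
\end{proof}

\end{document}
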